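# An optimal tester and a cubic removal lemma for Gallai colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner proved that a 3-edge-colouring of $K_n$ that is $\varepsilon$-far from having no rainbow triangle contains at least $\varepsilon^{36}n^3$ rainbow triangles. We improve this to $\Omega(\varepsilon^3n^3)$. More strongly, we show that $O(1/\varepsilon)$ random vertices span a rainbow triangle with constant probability, which is optimal. We also determine, up to a constant factor, the maximum number of rainbow triangles when each edge lies in at most $\lambda$ of them. The case $\lambda=1$ proves a conjecture of Grebennikov, Mattos and Szabó.

## 1. Introduction

An edge-colouring of a complete graph is *Gallai* if it has no rainbow triangle. A 3-colouring of $K_n$ is *$\varepsilon$-far* from Gallai if at least $\varepsilon n^2$ edges must be recoloured to make it Gallai.

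### Previous results

Gishboliner [3] showed that the rainbow triangle is the only 3-coloured complete graph on at least three vertices whose removal lemma has polynomial bounds. The main part of this characterization is the following bound: for small $\varepsilon$, a colouring that is $\varepsilon$-far from Gallai has at least $\varepsilon^{36}n^3$ rainbow triangles. I know of no later improvement. See [4] for a survey of the area.

Grebennikov, Mattos and Szabó [5] studied the corresponding Ruzsa–Szemerédi problem. Let $\tau_3(n)$ be the maximum number of rainbow triangles in a colouring of $K_n$, with any number of colours, in which no two rainbow triangles share an edge. They proved
$$\left(\tfrac12-o(1)\right)n\log_2 n\le \tau_3(n)\le O\big(n^{\sqrt2}\log n\big)$$
and conjectured that $\tau_3(n)=O(n\log n)$.

### New results

**Theorem 1.** *Suppose a 3-colouring of $K_n$ is $\varepsilon$-far from Gallai. Then:*

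1. *A sample of at least $10^6/\varepsilon$ independent uniform vertices contains a rainbow triangle with probability at least $2/3$.*
2. *There are at least $10^{-15}\varepsilon^3n^3$ rainbow triangles.*

Part 1 is optimal up to the constant, even among adaptive testers with two-sided error (Section 6). So the characterization in [3] becomes a sharp dichotomy. For a 3-coloured complete graph $F$ on at least three vertices, the sample size needed to test $F$-freeness with one-sided error is $\Theta(1/\varepsilon)$ if $F$ is the rainbow triangle, and superpolynomial otherwise.

**Theorem 2.** *Let $1\le\lambda\le n$ be integers. Colour $K_n$ with any number of colours so that every edge lies in at most $\lambda$ rainbow triangles. Then every family of edge-disjoint rainbow triangles has size at most*
$$1800\,\lambda n\log_2(2n/\lambda),$$
*and there are at most $5400\,\lambda^2n\log_2(2n/\lambda)$ rainbow triangles in total. For all $\lambda\le n/3$, both bounds are tight up to an absolute constant factor. In particular,*
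$$\tau_3(n)=\Theta(n\log n).$$

I do not determine the best exponent in part 2 of Theorem 1. Section 6 shows that $\varepsilon^3$ cannot be replaced by anything of larger order than $\varepsilon^2/\log(1/\varepsilon)$.

### Method

As in Alon and Fox [1] and Gishboliner [3], we repair the colouring recursively, using partitions obtained from a sample. The new ingredient is a decomposition that is very stable under deleting vertices. In a Gallai colouring on $m$ vertices, only $O(m)$ edges $xy$ are predicted wrongly by the decomposition of the other vertices (Lemma 5). A leave-one-out argument, of a kind familiar from learning theory [7], turns this into a repair with error $O(1/m)$. No union bound is needed.

## 2. A rooted decomposition

In Sections 2–4 the colours are the elements of $\mathbb Z/3\mathbb Z$, and an integer used as a colour is read modulo 3. We write $c(xy)$ for the colour of $xy$. The terms *$i$-edge*, *$i$-connected* and *$i$-component* refer to the graph of colour $i$.

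A vertex $v\notin X$ is *homogeneous* on $X$ if all its edges to $X$ have the same colour. A set $X\subseteq U$ is a *module* of $U$ if every vertex of $U\setminus X$ is homogeneous on $X$. We write $X+x$ and $X-x$ for adding and deleting a vertex.

Every Gallai 3-colouring has the following properties.

* **(G1)** No set of at least two vertices is connected in all three colours.
* **(G2)** If $X$ is $i$-connected and $v\notin X$ has no $i$-edge to $X$, then $v$ is homogeneous on $X$.
* **(G3)** Let $u,v\notin X$ be distinct, with $u$ homogeneous on $X$ in colour $a$. If $v$ has an edge of colour $b\ne a$ to $X$, then $c(uv)\in\{a,b\}$. In particular, if $v$ has edges of all three colours to $X$, then $c(uv)=a$.

Property (G1) is Gallai's theorem [2, 6]. The other two follow directly from the absence of rainbow triangles.

Let $S$ be a Gallai-coloured set with a *root* $r\in S$. Put $Z_j(S)=S$ for $j\le0$, and for $j\ge0$ let
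$$Z_{j+1}(S)=\text{the $j$-component of $Z_j(S)$ containing } r.$$
By (G2), each $Z_j(S)$ is a module of $S$. By (G1), $Z_j(S)=\{r\}$ for large $j$. If $r\in S'\subseteq S$, then $Z_j(S')\subseteq Z_j(S)$.

Now let $x\notin S$, with $S+x$ Gallai. We say that $x$ is *alive at time $i$*, with respect to $S$, if $x$ has a $j$-edge to $Z_{j+1}(S)$ for every $0\le j<i$. The largest such $i$ is the *exit time* of $x$. It is finite because the sets $Z_j(S)$ eventually equal $\{r\}$.

**Lemma 3.** *Let $A$ be disjoint from $S$, with $S\cup A$ Gallai. If every vertex of $A$ is alive at time $i$, then*
$$Z_j(S\cup A)=Z_j(S)\cup A\qquad\text{for all } j\le i-2.$$
*If in addition every vertex of $A$ has an $i$-edge to $Z_i(S)$, the same holds for $j=i-1$.*

*Proof.* We use induction on $j$; the cases $j\le0$ are trivial. For $j\ge1$ in the stated range, $Z_j(S)\cup A$ is $(j-1)$-connected. Also, each vertex of $A$ has edges of colours $j-1$, $j$ and $j+1$ to $Z_j(S)$.

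A vertex of $Z_{j-1}(S)\setminus Z_j(S)$ is homogeneous on $Z_j(S)$ in a colour other than $j-1$. By (G3), it has that same colour to all of $A$. So $Z_j(S)\cup A$ is a $(j-1)$-component of $Z_{j-1}(S)\cup A$. ∎

### The colouring predicted by $S$

Fix a linear order on $S$ with $r$ first. Order the $i$-components of $Z_i(S)$ by their least elements, so that $Z_{i+1}(S)$ is first. For $x$ alive at time $i$, let $K_i(x)$ be the first of these components to which $x$ has an $i$-edge. It is undefined if $x$ has no $i$-edge to $Z_i(S)$.

Let $V_0$ be a set of vertices $x\notin S$ for each of which $S+x$ is Gallai. The colouring on $V_0$ itself is arbitrary. Partition $V_0$ as follows: two distinct vertices $x,y$ lie in the same part if they have the same exit time $i$, and $K_i(x)$ and $K_i(y)$ are defined and equal.

Put $A_i(x)=K_i(x)$ when this is defined, and $A_i(x)=\{x\}$ otherwise. Let $x,y$ lie in different parts, and let $i$ be the smaller of their exit times. The sets $A_i(x)$ and $A_i(y)$ are disjoint, and by (G2) all edges between them have one colour. This colour can be $i$ only if $K_i(x)$ and $K_i(y)$ are both undefined. Define $c'(xy)$ to be this colour, replaced by $i+1$ if it equals $i$.

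Call an ordered pair $(x,y)$ *critical at time $i$* if both vertices are alive at time $i$, $c(xy)=i$, and one of the following holds.

* **Type (a):** $K_i(y)$ is defined, and $x$ has no $i$-edge to $K_i(y)$ or to any earlier $i$-component of $Z_i(S)$.
* **Type (b):** neither $x$ nor $y$ has an $i$-edge to $Z_i(S)$.

In both cases,
$$x\text{ has no $i$-edge to }Z_{i+1}(S).\tag{1}$$

**Lemma 4.** *The colour $c'(xy)$ depends only on the parts containing $x$ and $y$, and the resulting colouring of the set of parts is Gallai. If $S+x+y$ is Gallai and $c'(xy)\ne c(xy)$, then $(x,y)$ or $(y,x)$ is critical.*

*Proof.* The first assertion holds because $A_i(x)=Z_{i+1}(S)$ whenever the exit time of $x$ exceeds $i$.

Consider three parts, with smallest exit time $i$. If only one has exit time $i$, its two edges have the same colour. Otherwise none of the three edges has colour $i$. In neither case is the triangle rainbow.

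For the last assertion, let $i$ be the smaller exit time of $x$ and $y$. If $K_i(x)$ and $K_i(y)$ are both undefined, then $c'(xy)\ne c(xy)$ forces $c(xy)=i$. This is type (b).

Otherwise we may assume that $K=K_i(y)$ is defined, and that $K_i(x)$ is later or undefined. By (G2), $x$ is homogeneous on $K$ in some colour $a\ne i$. We have $c'(xy)=a$. This is the definition if $K_i(x)$ is undefined, and otherwise follows from (G3) with $X=K_i(x)$, $u\in K$ and $v=x$. Since $y$ has an $i$-edge to $K$, (G3) also gives $c(xy)\in\{a,i\}$. Thus $c(xy)=i$, and we have type (a). ∎

## 3. Two counting lemmas

Throughout this section, $W$ is a Gallai-coloured set. The first lemma shows that wrong predictions are rare.

**Lemma 5.** *Fix a linear order on $W$ whose first element is the root $r$. For each $x\in W-r$, there are at most $28$ vertices $y\in W-r-x$ such that $(x,y)$ is critical with respect to $W-x-y$.*

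*Proof.* Put $U=W-x$ and $Z_j=Z_j(U)$. Let $\ell$ be the exit time of $x$ with respect to $U$. We show that there are at most seven possible times, and at most four vertices $y$ for each time.

**Step 1: if $(x,y)$ is critical at time $i$, then $i\le\ell\le i+6$.**

Let $S=U-y$. Since $Z_j(S)\subseteq Z_j$, we have $\ell\ge i$. Suppose that $\ell\ge i+7$, and put $B=Z_{i+4}$.

First suppose $y\notin B$. By Lemma 3, $B\subseteq Z_{i-2}-y=Z_{i-2}(S)$. The sets $Z_{i+5},Z_{i+6},Z_{i+7}$ contain $r$ and are connected in colours $i-2,i-1,i$, respectively. Hence they lie in $Z_{i-1}(S),Z_i(S),Z_{i+1}(S)$, respectively. But $x$ has an $i$-edge to $Z_{i+7}$, contradicting (1).

Now suppose $y\in B$. Then $B\ne Z_{i+1}$ by (G1). Since $Z_{i+1}$ is $i$-connected and $B$ is a module of $U$, some $o\in Z_{i+1}\setminus B$ has colour $i$ to all of $B$. As $x$ has edges of all three colours to $B$, (G3) gives $c(ox)=i$.

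For $1\le j\le i+1$, the set $(Z_j\setminus B)+r$ is $(j-1)$-connected, because an edge entering $B$ can be redirected to $r$. This set avoids $y$, so by induction on $j$ it lies in $Z_j(S)$. Thus $o\in Z_{i+1}(S)$, again contradicting (1).

**Step 2: for each $i$, at most four pairs $(x,y)$ are critical at time $i$.**

Call the corresponding vertices $y$ *partners*. Call the colours $i$, $i-1$, $i-2$ green, blue and red. All partners are green to $x$. For a partner $y$, put $X_y=Z_i(U-y)$. We use two observations about distinct partners $y,y'$.

* **(O1)** If $y'\notin X_y$, then $i\ge1$ and $y'$ is not red to $r$.

  Indeed, $X_y\ne U-y$ forces $i\ge1$, so $x$ has a blue edge to $X_y$. The vertex $y'$ is homogeneous on $X_y$ and green to $x$. By (G3), its colour to $X_y$ is not red.

* **(O2)** We have $y'\in Z_j(U-y)$ or $y\in Z_j(U-y')$ for $j=i-1$. If both partners have type (a), the same holds for $j=i$.

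  This is trivial for $j\le0$. Otherwise Lemma 3 gives $Z_{j-1}(U-y)+y=Z_{j-1}=Z_{j-1}(U-y')+y'$. If $y'\notin Z_j(U-y)$, then $Z_j(U-y)+y$ is a $(j-1)$-connected subset of $Z_{j-1}-y'$ containing $r$. It therefore lies in $Z_j(U-y')$.

*There is at most one partner of type (b).* Suppose $y,y'$ are two. Since $x$ has no green edge to $X_y$, we have $y'\notin X_y$. So $y'$ is not red to $r$ by (O1), and it is not green to $r$ because it has type (b). Thus it is blue to $r$. As $y'\notin X_y$, this forces $y'\notin Z_{i-1}(U-y)$. Symmetrically, $y\notin Z_{i-1}(U-y')$, contradicting (O2).

From now on we consider only partners of type (a). By Lemma 3 they all lie in $Z_{i-1}$, and for $i\ge1$ the set $X_y$ is the blue component of $r$ in $Z_{i-1}-y$. Call $y'$ *exceptional* if $y'\notin X_y$ for some other such partner $y$.

*At most one partner is exceptional.* An exceptional partner is not blue to $r$, and by (O1) it is not red to $r$. So it is green to $r$. If there were two, then by (O2) we could name them $y,y'$ with $y'\in X_y$. Then $y'\in Z_{i+1}(U-y)$, contradicting (1).

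*At most two partners are non-exceptional.* Suppose $y_1,y_2,y_3$ are three. Write $X_k=X_{y_k}$, so that $y_k\in X_l$ for $k\ne l$. Let $C_k$ be the component $K_i(y_k)$, computed with respect to $U-y_k$. Number the partners so that $\min C_1\le\min C_2$.

The set $C_1+y_1$ is green-connected. It avoids $y_2$ and $y_3$, because $x$ has no green edge to $C_1$. It is not contained in $X_2$: otherwise $xy_1$ would be a green edge to $C_2$ or to an earlier green component of $X_2$. Since $y_1\in X_2$, some $o\in C_1\setminus X_2$ has a green edge to $X_2$. As $X_2$ is a module of $U-y_2$, the vertex $o$ is green to both $r$ and $y_1$.

The existence of $o$ implies $i\ge1$. Follow a blue path in $Z_i$ from $o$ to $r$ until it first meets $\{r,y_2,y_3\}$. Since $r,y_3\in X_2$ and $o\notin X_2$, it must meet $y_2$ first. Since $y_2\in X_3$, we get $o\in X_3$. Now $r,o,y_1$ is a green path in $X_3$. So $y_1\in Z_{i+1}(U-y_3)$, contradicting (1). ∎

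The second lemma will show that, with a random root, the partition separates a constant fraction of all pairs.

For distinct $r,x,y\in W$, write $r\mid xy$ if the following holds with respect to $S=W-x-y$ with root $r$: the vertices $x,y$ have the same exit time $i$, and both have $i$-edges to a common $i$-component $K$ of $Z_i(S)$. This relation does not depend on any ordering. We call $i$ its *time* and $i\bmod3$ its *colour*.

**Lemma 6.** *If $|W|=m+2\ge3$, then $r\mid xy$ holds for at most a fraction $\frac23+\frac6m$ of the ordered triples of distinct vertices.*

*Proof.* Suppose $r\mid xy$, with $i$ and $K$ as above. Then $r\notin K$, so $r$ is homogeneous on $K$ in a colour other than $i$. Neither $rx$ nor $ry$ has colour $i$, so by (G3) both have this same colour. Consequently:

> $(*)$ There is an $i$-coloured path from $x$ to $y$ all of whose vertices are joined to $r$ in a single colour, different from $i$.

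*Claim.* Given $r$, $y$ and a colour $\gamma$, there is at most one $x$ such that $r\mid xy$ and $x\mid ry$ both hold with colour $\gamma$.

Call $\gamma$ green and $\gamma-1$ blue, and use $r$ as the root. Let $x$ be such a vertex, and let $i$ be the time of $r\mid xy$. Put $S=W-x-y$ and $X=Z_i(S)$. By Lemma 3,
$$M:=Z_{i-1}(W)=Z_{i-1}(S)+x+y.$$

Let $v\in M$ be any vertex for which $v\mid ry$ holds with colour green. By $(*)$, there is a green path from $r$ to $y$ whose vertices all have the non-green colour $c(vr)$ to $v$. Each vertex of the path after $r$ sees its predecessor and $v$ in different colours. Since $M$ is a module of $W$, the whole path lies in $M$.

Follow the path until just before it first reaches $x$ or $y$. This initial segment cannot lie in $X$, because neither $x$ nor $y$ has a green edge to $Z_{i+1}(S)$. So $i\ge1$. Taking the first vertex of the segment outside the module $X$ of $S$, we obtain:

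> $(**)$ Some $o_v\in S\setminus X$ is green to all of $X$ and satisfies $c(o_vv)=c(rv)\ne$ green.

Apply this with $v=x$. Since $x$ has a blue edge to $X$, (G3) shows that $o_xx$ is blue. Hence $rx$ is blue.

Suppose now that $z\ne x$ also has the property in the claim. By symmetry, assume that the time $i'$ of $r\mid zy$ is at least $i$. By Lemma 3, $z\in Z_{i'-1}(W)\subseteq M$. The argument just given shows that $rz$ is blue, so $z\in X$. Now $(**)$ with $v=z$ says that $o_zz$ is both green and not green. This proves the claim.

If all three relations hold on an unordered triple, then by $(*)$ the triple is monochromatic, and its colour differs from the colours of all three relations. So two of the relations have the same colour. By the claim, there are at most $3(m+2)(m+1)$ such triples. The number of ordered triples with $r\mid xy$ is therefore at most
$$4\binom{m+2}{3}+6(m+2)(m+1).$$
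Dividing by $(m+2)(m+1)m$ gives the lemma. ∎

## 4. Proof of Theorem 1

Let $V$ be the vertex set. We sample with replacement. Repeated occurrences of a vertex are treated as distinct copies, joined to each other and to the original in colour $0$. This creates no rainbow triangle containing two copies of one vertex.

A *sample of rate $s$* from $X\subseteq V$ contains a Poisson($s$) number of copies of each vertex, independently. Equivalently, it consists of a Poisson($s|X|$) number of independent uniform vertices. If $X$ is not Gallai, let $s(X)$ be the rate at which the sample is Gallai with probability exactly $1/2$. It exists by continuity.

**Lemma 7.** *If $X$ is not Gallai, it has a partition $\mathcal P$ with the following properties.*

1. *After recolouring at most $1000|X|/s(X)$ edges between parts, any two parts are joined in a single colour, and the resulting colouring of $\mathcal P$ is Gallai.*
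2. *We have $\sum_{Y\in\mathcal P,\,|Y|\ge2}|Y|^2\le0.9|X|^2$.*

*Proof.* Put $N=|X|$ and $\mu=s(X)N$. If $\mu\le2000$, take singleton parts and give every edge colour $0$. This costs at most $N^2/2\le1000N^2/\mu$.

Otherwise let $M=\lfloor\mu/2\rfloor\ge1000$. Let $g(k)$ be the probability that $k$ independent uniform vertices of $X$ are Gallai; it is non-increasing in $k$. Chebyshev's inequality gives $1/2\le g(M)+4/\mu$, so $g(M)\ge1/3$. There are at least $M/5$ even integers in $[M/2,M-2]$. One of them, say $m$, satisfies $g(m)-g(m+2)\le5/M$.

Sample an ordered list $S$ of $m$ vertices, conditioned on being Gallai, and use its first element as the root $r$. Let $V_0=\{x\in X:S+x\text{ is Gallai}\}$. Partition $V_0$ and recolour the edges between parts as in Section 2. Make each vertex of $X\setminus V_0$ a singleton part, joined to everything in colour $0$. By Lemma 4, the colouring of the parts is Gallai.

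Draw two more independent uniform vertices $x,y$, and put $W=S+x+y$. Then
$$\Pr(W\text{ is not Gallai})=\frac{g(m)-g(m+2)}{g(m)}\le\frac{15}M.$$
Conditioned on $W$ being Gallai, its $m+2$ entries are exchangeable. We may thus generate $W$ as an ordered list, and then choose two distinct non-root positions uniformly to be $x$ and $y$. By Lemma 5, the conditional probability that $(x,y)$ or $(y,x)$ is critical is at most $56/m$. By Lemma 6 and exchangeability, the conditional probability of $r\mid xy$ is at most $2/3+6/m$.

Let $D$ be the number of recoloured edges, and let $Q$ be the sum in property 2. By Lemma 4,
$$\mathbb E D\le\frac{N^2}2\left(\frac{15}M+\frac{56}m\right)\le\frac{64N^2}M.$$
If $W$ is Gallai and $x,y$ lie in the same non-singleton part, then $r\mid xy$. Hence
$$\mathbb EQ\le N^2\left(\frac23+\frac6m+\frac{15}M\right)\le0.7N^2.$$
Since $1/5+7/9<1$, Markov's inequality gives an $S$ for which both $D\le320N^2/M\le1000N^2/\mu$ and $Q\le0.9N^2$. ∎

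**Lemma 8.** *If $\mathcal F$ is a family of disjoint non-Gallai subsets of $V$, then*
$$\sum_{Y\in\mathcal F}s(Y)^{-3}\le2\,s(V)^{-3}.$$

*Proof.* Put $s=s(V)$. For $Y\in\mathcal F$ we have $s\le s(Y)$. A sample of rate $s$ from $Y$ is obtained from one of rate $s(Y)$ by keeping each entry independently with probability $s/s(Y)$. It therefore contains a rainbow triangle with probability at least $\frac12(s/s(Y))^3$.

Samples in disjoint sets are independent, so
$$\frac12\le\prod_{Y\in\mathcal F}\left(1-\frac{s^3}{2s(Y)^3}\right)\le\exp\left(-\frac{s^3}{2}\sum_{Y\in\mathcal F}s(Y)^{-3}\right).$$
The lemma follows because $2\ln2<2$. ∎

*Proof of Theorem 1.* Put $s=s(V)$ and $\mathcal F_0=\{V\}$. Apply Lemma 7 to every member of $\mathcal F_j$, and let $\mathcal F_{j+1}$ consist of the resulting parts that are not Gallai. Edges inside these parts still have their original colours.

We have $\sum_{Y\in\mathcal F_j}|Y|^2\le0.9^jn^2$, so the process stops. The final colouring is Gallai, because substituting Gallai colourings for the vertices of a Gallai colouring creates no rainbow triangle.

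By Hölder's inequality and Lemma 8, the number of edges recoloured at level $j$ is at most
$$1000\sum_{Y\in\mathcal F_j}\frac{|Y|}{s(Y)}
\le1000\Big(\sum_Y|Y|\Big)^{1/3}\Big(\sum_Y|Y|^2\Big)^{1/3}\Big(\sum_Y s(Y)^{-3}\Big)^{1/3}
\le1000\cdot2^{1/3}\cdot0.9^{j/3}\,\frac ns.$$
Summing over $j$ gives $\varepsilon n^2\le40000\,n/s$, that is,
$$sn\le\frac{40000}{\varepsilon}.\tag{2}$$

By Markov's inequality, a sample of rate $s$ has more than $4sn$ entries with probability at most $1/4$. So $\lceil4sn\rceil$ independent uniform vertices contain a rainbow triangle with probability at least $1/4$. Four independent repetitions succeed with probability at least $1-(3/4)^4>2/3$. By (2), they use at most $10^6/\varepsilon$ vertices. This proves part 1.

If there are $T$ rainbow triangles, a union bound gives $1/2\le Ts^3$. By (2),
$$T\ge\frac{\varepsilon^3n^3}{2\cdot40000^3}\ge10^{-15}\varepsilon^3n^3,$$
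which is part 2. ∎

## 5. The upper bounds in Theorem 2

We now call the three colours $1,2,3$, and write $N_b(x)$ for the neighbourhood of $x$ in colour $b$. The main step shows that every rainbow triangle has two vertices whose neighbourhoods in a suitable colour almost coincide.

**Lemma 9.** *Suppose that every edge of a 3-coloured complete graph lies in at most $\lambda$ rainbow triangles. Then every rainbow triangle has an edge $xy$ for which there is a colour $b\ne c(xy)$ with*
$$|N_b(x)\,\triangle\,N_b(y)|\le33\lambda.$$

*Proof.* Name the triangle $x_1x_2x_3$ so that the edge opposite $x_i$ has colour $i$. Discard every vertex that forms a rainbow triangle with one of its three edges. This discards at most $3\lambda$ vertices, including $x_1,x_2,x_3$.

Each remaining vertex $w$ has a *pattern* $t=(c(wx_1),c(wx_2),c(wx_3))$, which satisfies $\{t_i,t_j\}\ne\{i,j\}$ for all $i\ne j$. The non-constant patterns with this property are:

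* the two *cyclic* patterns $(2,3,1)$ and $(3,1,2)$;
* for each ordering $i,j,k$ of $1,2,3$, the pattern $P_{ij}$ with $t_i=k$ and $t_j=t_k=j$.

Call a pattern *popular* if more than $10\lambda$ vertices have it.

Given two or three distinct popular patterns, choose a representative of each, uniformly and independently. At most ten triangles consist of at least two representatives, with any remaining vertex among $x_1,x_2,x_3$. Each is rainbow with probability less than $1/10$, as we see by conditioning on all its vertices except one representative. So we can choose the representatives with none of these triangles rainbow. For representatives $w,w'$ with patterns $t,t'$, we then have
$$c(ww')\in\{t_l,t'_l\}\quad\text{whenever }t_l\ne t'_l.\tag{3}$$

For the two cyclic patterns, (3) would put $c(ww')$ in $\{2,3\}\cap\{1,3\}\cap\{1,2\}=\emptyset$. So at least one cyclic pattern is unpopular.

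Next suppose that for every $i$ some pattern $P_{i,a(i)}$ is popular, with representative $w_i$. Let $j=a(i)$, and let $k$ be the third index. In the coordinate order $i,j,k$, we have
$$P_{ij}=(k,j,j),\qquad P_{ji}=(i,k,i),\qquad P_{jk}=(k,i,k).$$
If $a(j)=i$, then (3) leaves no colour for $w_iw_j$. So $a(j)=k$, and (3) gives $c(w_iw_j)=j$. Thus $a$ is a 3-cycle and $c(w_iw_{a(i)})=a(i)$ for all $i$. This makes $w_1w_2w_3$ rainbow, a contradiction.

Hence, for some $i$, both $P_{ij}$ and $P_{ik}$ are unpopular. Permuting indices and colours simultaneously, we may assume $i=1$. Exchanging $2$ and $3$ if necessary, we may also assume that $(2,3,1)$ is unpopular.

An undiscarded vertex of $N_2(x_1)\triangle N_2(x_2)$ has $\{t_1,t_2\}=\{2,3\}$. Its pattern is therefore $(2,3,1)$, $P_{12}=(3,2,2)$ or $P_{13}=(2,3,3)$. All three are unpopular, so the symmetric difference has size at most $30\lambda+3\lambda$. ∎

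The counting below is a randomized relative of the hypercube argument in [5].

*Proof of the upper bounds in Theorem 2.* Put $L=\log_2(2n/\lambda)\ge1$, and take a family of $\nu$ edge-disjoint rainbow triangles.

Following [5], map the colours independently and uniformly to $\{1,2,3\}$. This creates no rainbow triangle, and it preserves each existing one with probability $2/9$. Fix a map preserving at least $2\nu/9$ members of the family.

Apply Lemma 9 to these members and take the most frequent colour $b$. We obtain a family $\mathcal T$ of at least $2\nu/27$ edge-disjoint triangles, each written as $(x,y;z)$, such that
$$z\in N_b(x)\triangle N_b(y)\qquad\text{and}\qquad|N_b(x)\triangle N_b(y)|\le33\lambda.$$

Order the vertices. Form a random set $R$ by including each vertex independently with probability $p=1/(66\lambda)$. For each $z$, let $\Pi_z$ be the partition of the vertices $v$ according to the set $N_b(v)\cap\{u\in R:u<z\}$. These partitions become finer as $z$ increases.

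Say that $(x,y;z)\in\mathcal T$ *survives* if $x$ and $y$ lie in one cell of $\Pi_z$. Each triangle survives with probability at least $1-33\lambda p=1/2$.

At most $\lambda n/2$ triangles survive in cells of size at most $\lambda$. Indeed, the cells containing a given vertex are nested, so it shares such a cell with fewer than $\lambda$ other vertices in total. Each pair belongs to at most one member of $\mathcal T$.

For fixed $z$ and $A\in\Pi_z$, the edges $xy$ of the triangles $(x,y;z)$ surviving in $A$ form a matching between $A\cap N_b(z)$ and $A\setminus N_b(z)$. So the number of remaining survivors is at most $\sum_zF_z$, where
$$F_z=\sum_{A\in\Pi_z,\ |A|>\lambda}\min\big(|A\cap N_b(z)|,\ |A\setminus N_b(z)|\big).$$

When $z\in R$, every cell is split by $N_b(z)$. Charge $F_z$ to the vertices on the smaller sides of these splits. Whenever a vertex is charged, its cell has size greater than $\lambda$ and is then at least halved. So each vertex is charged at most $L$ times, and $\sum_{z\in R}F_z\le nL$.

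Since $F_z$ is independent of the event $z\in R$,
$$p\sum_z\mathbb EF_z=\mathbb E\sum_{z\in R}F_z\le nL.$$
It follows that $|\mathcal T|/2\le\lambda n/2+66\lambda nL$. Therefore
$$\nu\le\tfrac{27}2\cdot133\,\lambda nL\le1800\,\lambda nL.$$

Finally, take the original family to be maximal. Every rainbow triangle then shares an edge with one of its members, so there are at most $3\lambda\nu\le5400\,\lambda^2nL$ rainbow triangles. ∎

## 6. Sharpness

**The sample size in Theorem 1.** Let $\varepsilon\le1/20$ and let $n$ be large. Partition the vertices into $A,B,C$ with $|A|=\lceil3\varepsilon n\rceil$ and $|B|,|C|\ge n/3$. Give colour $1$ to the $A$–$B$ edges, colour $2$ to the $A$–$C$ edges, and colour $0$ to all other edges.

Assign to the vertices of $A$ pairwise edge-disjoint $B$–$C$ matchings, each of size at least $n/3$. This gives at least $\varepsilon n^2$ edge-disjoint rainbow triangles, so the colouring is $\varepsilon$-far from Gallai.

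Now relabel the vertices at random. An algorithm inspecting at most $q$ vertices behaves exactly as it does on the all-$0$ colouring, except with probability at most $q|A|/n\le4\varepsilon q$. Hence every tester needs $q=\Omega(1/\varepsilon)$.

**Theorem 2.** We blow up the construction of [5]. Its vertex set is $\{0,1\}^d\cup[d]$. Hypercube edges are green, an edge between $u\in\{0,1\}^d$ and $i\in[d]$ is blue if $u_i=1$, and all other edges are red. A rainbow triangle consists of a hypercube edge and its direction. There are $d2^{d-1}$ of these, and they are edge-disjoint.

Given $\lambda\le n/3$, take the largest $d$ with $\lambda(2^d+d)\le n$. Replace each vertex by a red clique of size $\lambda$, and pad to $n$ vertices using vertices incident only to red edges. Every edge then lies in at most $\lambda$ rainbow triangles.

There are $\lambda^3d2^{d-1}$ rainbow triangles in total. A Latin square in each blown-up triangle gives $\lambda^2d2^{d-1}$ edge-disjoint ones. Since $d\ge1$ and $2^d=\Theta(n/\lambda)$, both bounds in Theorem 2 are tight.

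**The removal bound.** For $n=\lambda(2^d+d)$, the same colouring is $\varepsilon$-far from Gallai with $\varepsilon=\Theta(d2^{-d})$. Its number of rainbow triangles is
$$\Theta(d4^{-d})\,n^3=\Theta\!\left(\frac{\varepsilon^2}{\log(1/\varepsilon)}\right)n^3.$$
So the optimal exponent in the rainbow triangle removal lemma lies between $2$ and $3$. I conjecture that this example gives the correct order.
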